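\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Og}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Minimal polynomial projections on convex $C^2$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A10, 41A35, 41A63; Secondary 41A05, 41A17}
\keywords{$C^2$-domains, minimal projection, projection constant, Lebesgue constant, multivariate interpolation, Nikolskii inequality}

\begin{abstract}
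We find the order of the smallest norm of a linear projection from $C(\Og)$ onto the polynomials of total degree at most $n$, where $\Og\subset\R^d$, $d\ge2$, is an arbitrary compact convex $C^2$-domain. This order is $n^{(d-1)/2}$, as was previously known for ellipsoids. In particular, the Lebesgue constant of every Lagrange interpolation scheme on $\Og$ is at least $cn^{(d-1)/2}$, while a projection of the optimal order can be built from $O(n^d)$ function values. Both estimates are obtained by sweeping the domain with quadrics that touch the boundary from inside. The upper estimate relies on (i) a Nikolskii inequality proved along paraboloids, and (ii) a Rellich type identity for orthogonal polynomials. The lower estimate relies on polynomials concentrated near inscribed ellipses, and it applies to a class of non-convex domains as well.
\end{abstract}

\maketitle

\section{Introduction}

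A basic problem of approximation theory is to decide how much is lost when best polynomial approximation is replaced by a linear method that reproduces polynomials. Interpolation, least squares and orthogonal expansions are all methods of this kind. In one variable the answer is classical: by the theorems of Faber and of Lozinskii and Kharshiladze, a factor of order $\log n$ is both unavoidable and sufficient (see \cite[Chapter 6]{Ch}). In several variables the answer depends on the domain, and it has been found only for a few domains with many symmetries.

Let us fix some notation. We write $\Pi_n$ for the space of real polynomials on $\R^d$ of total degree at most $n$. For a compact set $K\subset\R^d$ with nonempty interior, $C(K)$ is the space of continuous functions on $K$ with the uniform norm $\|\cdot\|_\infty$. A \emph{projection onto $\Pi_n$} is a bounded linear operator $L:C(K)\to\Pi_n$ such that $LP=P$ for all $P\in\Pi_n$. Every such operator satisfies Lebesgue's inequality
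\[
\|f-Lf\|_\infty\le(1+\|L\|)\inf_{P\in\Pi_n}\|f-P\|_\infty .
\]
The quantity to be determined is the \emph{projection constant}
\[
\lambda_n(K):=\inf\bigl\{\|L\|:\ L\text{ is a projection of }C(K)\text{ onto }\Pi_n\bigr\}.
\]

We first recall what is known on model domains. The proof in one variable averages a projection over the rotations of the circle, which is the Marcinkiewicz--Berman identity. The same averaging was carried out on the sphere by Daugavet \cite{Da} and on the torus by Szabados and V\'ertesi \cite{SV}. On the cube one has $\lambda_n=O(\log^d n)$. The ball behaves very differently, as S\"undermann showed (see also Xu \cite{Xu}).

\begin{thm}\label{thm:ball}\cite{Su}
If $K$ is the Euclidean ball in $\R^d$, $d\ge2$, then $\lambda_n(K)\sim n^{(d-1)/2}$.
\end{thm}

By affine invariance the same holds for ellipsoids. For any other smooth convex domain there is no group to average over, and no explicit orthogonal polynomials. What is available in general is the bound of Kadec and Snobar, valid for every finite dimensional subspace of a Banach space.

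\begin{thm}\label{thm:KS}\cite{KS}
For every $K$, $\lambda_n(K)\le\sqrt{\dim\Pi_n}\le Cn^{d/2}$.
\end{thm}

Krieg, Pozharska, Ullrich and Ullrich \cite{KPUU} showed that the order $n^{d/2}$ is attained by a projection using $O(n^d)$ function values. Upper estimates for concrete operators in terms of Christoffel functions can be found in \cite{DSV}, and the growth of Lebesgue constants of multivariate interpolation is surveyed in \cite{BBCL}. As far as we know, for a smooth convex domain other than an ellipsoid, the order $n^{d/2}$ has not been improved, and no lower estimate by a positive power of $n$ has been proved. It has thus remained open whether the exponent $(d-1)/2$ is a consequence of the symmetry of the ball or of the smoothness of its boundary.

Finally, we describe the idea that we take from the work of Dai and Prymak \cite{DP1,DP2} on best approximation on $C^2$-domains. Although a $C^2$ boundary need not be algebraic, the layer along it can be swept by parabolas lying in the domain. Polynomials remain polynomials on these curves, so univariate facts apply, and a change of variables with an explicit Jacobian turns them into integral estimates on the domain. Dai and Prymak obtained a tangential Bernstein inequality in this way. To construct localized polynomials, they also replaced the boundary by quadrics touching it from outside. Projections are not considered in these papers.

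In this paper we use these two comparisons with quadrics to extend Theorem~\ref{thm:ball} to all convex $C^2$-domains. The results are stated in Section~\ref{sec:summary}, together with an outline of the paper.

\section{Preliminaries and main results}

\subsection{Preliminaries}

Throughout, $d\ge2$. We use $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and we often write $z\in\R^d$ as $z=(z',z_d)$ with $z'\in\R^{d-1}$. The letters $c,C$ denote positive constants depending only on the domain, and $A_1\sim A_2$ means that $cA_1\le A_2\le CA_1$. A \emph{convex $C^2$-domain} is a compact convex set with nonempty interior whose boundary is a $C^2$ hypersurface. Its curvature is allowed to vanish.

The lower estimate needs less than convexity.

\begin{defn}\label{def:diam}
A compact set $K\subset\R^d$ has a \emph{regular diameter} if, after a rotation, the following hold.
\begin{enumerate}
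\item[(i)] The function $z_d$ attains its maximum and its minimum on $K$ at unique points $a^+$ and $a^-$.
\item[(ii)] Near $a^\pm$ the set $K$ is given by $\pm z_d\le g_\pm(z')$, where $g_\pm$ is a $C^2$ function with negative definite Hessian.
\item[(iii)] The open segment $(a^-,a^+)$ lies in the interior of $K$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:sard}
Every convex $C^2$-domain $\Og$ has a regular diameter.
\end{lem}

\begin{proof}
The Gauss map of $\p\Og$ is $C^1$, so by Sard's theorem there is a unit vector $e$ such that both $e$ and $-e$ are regular values. Rotate $e$ to the direction of the $z_d$-axis. The preimage of $\pm e$ is convex and consists of isolated points, so it is a single point $a^\pm$. The second fundamental form at $a^\pm$ is semidefinite and nondegenerate. This gives (i) and (ii). If a point of $(a^-,a^+)$ were on $\p\Og$, a supporting hyperplane at that point would contain $a^+$ and $a^-$. It would then be the tangent hyperplane at $a^+$, which does not contain $a^-$.
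\end{proof}

\subsection{Summary of main results}\label{sec:summary}

Our main result is the following.

\begin{thm}\label{thm:main}
If $\Og\subset\R^d$, $d\ge2$, is a convex $C^2$-domain, then
\[
c\,n^{(d-1)/2}\le\lambda_n(\Og)\le C\,n^{(d-1)/2},\qquad n\in\N .
\]
\end{thm}

By Lemma~\ref{lem:sard}, it is a consequence of the next two theorems.

\begin{thm}\label{thm:upper}
If $\Og$ is a convex $C^2$-domain and $n\in\N$, then there is a linear operator $L:L^\infty(\Og)\to\Pi_n$ such that $LP=P$ for $P\in\Pi_n$ and
\[
\|Lf\|_\infty\le Cn^{(d-1)/2}\|f\|_{L^\infty(\Og)},\qquad f\in L^\infty(\Og).
\]
\end{thm}

\begin{thm}\label{thm:lower}
Let $K$ be a compact set with a regular diameter. If $n\in\N$ and $L:\Pi_{2n}\to\Pi_n$ is a linear map such that $LP=P$ for $P\in\Pi_n$, then its norm with respect to the uniform norm on $K$ is at least $cn^{(d-1)/2}$.
\end{thm}

First, we describe the proof of Theorem~\ref{thm:upper}. The orthogonal projection in $L^2(\Og)$ does not suffice: already on the ball its norm is of order $n^{d/2}$, the loss occurring at the boundary \cite{Xu}. We conjugate it by a radial integration of fractional order, which preserves degrees. This is suggested by the classical fact that fractional integration shifts the parameters of Jacobi polynomials \cite{AF}. After this smoothing, point evaluations are controlled by a Nikolskii inequality on transversal segments, which we prove by the parabola method of \cite{DP1}. The remaining gain of $\sqrt n$ over Theorem~\ref{thm:KS} comes from an identity of Rellich type, and this is where convexity is essential.

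Second, we describe the proof of Theorem~\ref{thm:lower}. It is a trace duality argument, a standard tool for projection constants (see \cite[III.F]{Wo}). In place of a group, we use a family of inscribed ellipses with $2d-2$ parameters, each touching the boundary at two points. An ellipse carries the Marcinkiewicz--Berman identity, and the circumscribed ellipsoid touching at the same two points provides polynomials concentrated near it. A change of variables and a count of the ellipses passing close to two given points finish the proof.

Inscribed ellipses have been used for Bernstein inequalities by Sarantopoulos \cite{Sa}, and for extremal functions by Burns, Levenberg and Ma'u \cite{BLM}. Our polynomials are the highest weight spherical harmonics, and the counting is modelled on the tube arguments familiar from Bochner--Riesz theory (see \cite{So}). Wave packets of a different kind, made of Chebyshev ridge polynomials, were recently used by Huang \cite{Hu} to study sampling on symmetric convex bodies.

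Third, we obtain a result on interpolation and sampling. Part (ii) improves the order $n^{d/2}$ given by \cite{KPUU}.

\begin{cor}\label{cor:sampling}
Let $\Og$ be a convex $C^2$-domain and $n\in\N$.
\begin{enumerate}
\item[(i)] For every set of nodes in $\Og$ that is unisolvent for $\Pi_n$, the Lebesgue constant of Lagrange interpolation is at least $cn^{(d-1)/2}$. The same bound holds for the orthogonal projection onto $\Pi_n$ with respect to any finite positive measure on $\Og$, discrete or not, for which it is defined.
\item[(ii)] There is a projection onto $\Pi_n$ of norm at most $Cn^{(d-1)/2}$ that depends only on the values of the function at $Cn^d$ or fewer points of $\Og$.
\end{enumerate}
\end{cor}

\begin{rem}
The cube shows that the lower estimate fails for general convex bodies. We do not claim that the order $n^{(d-1)/2}$ is attained by Lagrange interpolation. For non-convex $C^2$-domains we prove only the lower estimate, and only in the presence of a regular diameter.
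\end{rem}

The Nikolskii inequality is proved in Section~\ref{sec:nik}. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}, and are independent of each other. Corollary~\ref{cor:sampling} is proved in Section~\ref{sec:sampling}.

\section{Nikolskii inequality on transversal segments}\label{sec:nik}

In this section and the next, $\Og$ is a convex $C^2$-domain with the origin in its interior. We write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\Og)$, $\|\cdot\|_p$ for the norm of $L^p(\Og)$, and $\nb$ for the outer unit normal. Our goal here is to show that, in the mean along a segment reaching the boundary, a polynomial is no larger than it can be in the interior.

\begin{lem}\label{lem:nik}
If $m\in\N$, $P\in\Pi_m$ and $\xi\in\p\Og$, then
\[
\int_0^1|P(r\xi)|^2\,dr\le Cm^{d-1}\|P\|_2^2,
\qquad
\max_{\frac12\Og}|P|^2\le Cm^d\|P\|_2^2 .
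\]
\end{lem}

\begin{proof}
The orthonormal Legendre polynomials are bounded by $1$ at the origin. Hence, for a polynomial $q$ on $\R^k$ of degree at most $2m$,
\begin{equation}\label{eq:legendre}
|q(0)|^2\le\Bigl(\frac{2m+1}{a}\Bigr)^k\int_{[-a,a]^k}|q(v)|^2\,dv,\qquad a>0 .
\end{equation}
Every point of $\frac12\Og$ is the center of a cube of fixed size contained in $\Og$, so the second inequality follows.

For the first one, choose $\rho>0$ such that $\Og$ contains the ball of radius $\rho$ about the origin, and also a ball of radius $\rho$ tangent at any given boundary point. Put $\nb=\nb(\xi)$, so that $\xi\cdot\nb\ge\rho$. Identify $\nb^\perp$ with $\R^{d-1}$ isometrically, set $\mu=2/\rho^2$, and consider the paraboloids
\[
\Phi(r,v):=(r-\mu|v|^2)\xi+v,\qquad 0\le r\le1,\quad v\in[-a,a]^{d-1}.
\]
If $a>0$ is small, independently of $\xi$, then $y:=v-\mu|v|^2\xi$ satisfies $|y|\le2|v|\le\rho$. Thus $\Phi(0,v)=y\in\Og$. Moreover,
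\[
|y|^2\le4|v|^2\le2\rho\mu|v|^2\,\xi\cdot\nb=-2\rho\,y\cdot\nb,
\]
which says that $\Phi(1,v)=\xi+y$ lies in the inner ball tangent at $\xi$. By convexity, $\Phi$ takes values in $\Og$. It is injective, with Jacobian $\xi\cdot\nb\ge\rho$. Since $P(\Phi(r,\cdot))$ has degree at most $2m$, \eqref{eq:legendre} gives
\[
|P(r\xi)|^2\le Cm^{d-1}\int_{[-a,a]^{d-1}}|P(\Phi(r,v))|^2\,dv .
\]
It remains to integrate in $r$ and change variables.
\end{proof}

\section{The upper estimate}\label{sec:upper}

This section contains the proof of Theorem~\ref{thm:upper}. We may assume that $n\ge8$, since for smaller $n$ the orthogonal projection will do.

\subsection{Lemmas and construction of the projection}

For $y=r\xi$ with $\xi\in\p\Og$ and $0\le r\le1$, put $\delta(y):=1-r$. Then $\delta(y)\sim\operatorname{dist}(y,\p\Og)$. For a polynomial $P$, define
\begin{align*}
MP(x)&:=\frac1{\Gamma(2/3)}\int_0^\infty P(e^{-s/n}x)\,s^{-1/3}e^{-s}\,ds,\\
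AP(x)&:=c_*\int_0^\infty\bigl(P(x)-e^{-s}P(e^{-s/n}x)\bigr)s^{-5/3}\,ds,\qquad c_*:=\frac{2}{3\Gamma(1/3)} .
\end{align*}
These operators multiply a homogeneous polynomial of degree $j$ by $(1+j/n)^{-2/3}$ and $(1+j/n)^{2/3}$, respectively. So they preserve each $\Pi_m$ and are inverse to each other.

If $G\in L^1(\Og)$, we extend $G$ by zero and set $U_\eta G(y):=e^{d\eta}G(e^\eta y)$ for $\eta>0$. The function $U_\eta G$ is supported in $\Og$, has the same $L^1$ norm as $G$, and satisfies $\int(U_\eta G)f=\int G(y)f(e^{-\eta}y)\,dy$. The formal adjoint of $A$ is therefore
\begin{equation}\label{eq:adjoint}
A^*G:=c_*\int_0^\infty\bigl(G-e^{-s}U_{s/n}G\bigr)s^{-5/3}\,ds .
\end{equation}

Two lemmas are needed. The first is a Bernstein inequality of fractional order.

\begin{lem}\label{lem:frac}
If $G\in\Pi_n$, then the integral \eqref{eq:adjoint} converges absolutely in $L^1(\Og)$, and
\[
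\|A^*G\|_1\le C\int_\Og|G|\,\delta^{-3/8}\,dy .
\]
\end{lem}

The second estimates the kernel of the smoothed point evaluation.

\begin{lem}\label{lem:kernel}
For $x\in\Og$, let $G_x\in\Pi_n$ be defined by $\la G_x,P\ra=MP(x)$ for all $P\in\Pi_n$. Then
\[
\int_\Og|G_x|\,\delta^{-3/8}\,dy\le Cn^{(d-1)/2}.
\]
\end{lem}

We postpone their proofs and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $f\in L^\infty(\Og)$, put $Lf(x):=\int_\Og f\,A^*G_x\,dy$. If $\{\varphi_i\}$ is an orthonormal basis of $\Pi_n$, then $G_x=\sum_iM\varphi_i(x)\,\varphi_i$. Hence
\[
Lf=\sum_i\Bigl(\int_\Og f\,A^*\varphi_i\,dy\Bigr)M\varphi_i\in\Pi_n .
\]
For $P\in\Pi_n$ we have $LP(x)=\la G_x,AP\ra=MAP(x)=P(x)$. Finally, the two lemmas give $\|A^*G_x\|_1\le Cn^{(d-1)/2}$ for all $x\in\Og$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frac}}

We begin in one variable. Let $g$ be a polynomial of degree at most $m$, $m\ge1$, on $[0,1]$, extended by zero to $(1,\infty)$. Put
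\[
W(r):=(1-r)^{-3/8},\qquad J:=\int_0^1|g|W\,dr,\qquad T_\eta g(r):=e^\eta g(e^\eta r).
\]
In this paragraph and the next, $\|\cdot\|_1$ is the norm of $L^1(0,\infty)$. We claim that
\begin{equation}\label{eq:1d}
\|g-T_\eta g\|_1\le C\min\{1,(m\eta)^{3/4}\}\,J,\qquad\eta>0 .
\end{equation}
We use the Bernstein and Markov inequalities for doubling weights \cite[Section 7]{MT}:
\begin{equation}\label{eq:BM}
\int_0^1|g'|\sqrt{r(1-r)}\,W\,dr\le CmJ,\qquad\int_0^1|g'|W\,dr\le Cm^2J .
\end{equation}
We also use that $T_\eta$ is an isometry of $L^1(0,\infty)$, and that $\|f-T_\eta f\|_1\le\eta\operatorname{Var}(rf(r))$. Both facts follow from the substitution $r=e^\tau$.

For $m\eta\ge1$, \eqref{eq:1d} is trivial. For $1/m\le\ell\le1$, let $\chi(r):=\min\{1,(1-r)_+/\ell^2\}$. Then $\chi\le\ell^{-1/4}(1-r)^{1/8}$ on $[0,1]$, so
\begin{equation}\label{eq:cut}
\int_0^1r|g'|\chi\,dr\le Cm\ell^{-1/4}J,\qquad\int_{1-\ell^2}^1|g|\,dr\le\ell^{3/4}J .
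\end{equation}
Consequently,
\[
\operatorname{Var}(rg\chi)\le J+Cm\ell^{-1/4}J+\ell^{-5/4}J\le Cm\ell^{-1/4}J .
\]
If $1/m\le m\eta\le1$, we take $\ell=m\eta$ and write $g=g\chi+g(1-\chi)$. This gives
\[
\|g-T_\eta g\|_1\le C\eta m\ell^{-1/4}J+2\ell^{3/4}J\le C(m\eta)^{3/4}J .
\]
If $m\eta<1/m$, we take $\ell=1/m$. By \eqref{eq:cut} and the second inequality in \eqref{eq:BM},
\[
\int_0^1r|g'|\,dr\le Cm^{5/4}J+m^{-3/4}\int_0^1|g'|W\,dr\le Cm^{5/4}J .
\]
Counting the jump at $r=1$, we get $\operatorname{Var}(rg)\le2\int_0^1|(rg)'|\,dr\le Cm^{5/4}J$. Since $\eta m^{5/4}\le(m\eta)^{3/4}$ in this case, \eqref{eq:1d} is proved.

Now let $G\in\Pi_n$. In the coordinates $y=r\xi$, $\xi\in\p\Og$, we have $dy=r^{d-1}(\xi\cdot\nb)\,dr\,dS(\xi)$. The polynomial $g(r):=r^{d-1}G(r\xi)$ has degree at most $dn$, and $r^{d-1}U_\eta G(r\xi)=T_\eta g(r)$. Integrating \eqref{eq:1d} over $\xi$, and using $1-e^{-s}\le\min\{1,s\}$, we obtain
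\[
\|G-e^{-s}U_{s/n}G\|_{L^1(\Og)}\le C\min\{1,s^{3/4}\}\int_\Og|G|\,\delta^{-3/8}\,dy .
\]
The lemma follows, because $\min\{1,s^{3/4}\}s^{-5/3}$ is integrable on $(0,\infty)$. \qed

\subsection{Proof of Lemma~\ref{lem:kernel}}

Fix $x\in\Og$. Put $\Lambda(P):=MP(x)$, and for $n\le m\le3n$ let $G_m\in\Pi_m$ represent $\Lambda$ on $\Pi_m$. Thus $G_n=G_x$, and $G_m-G_{m-1}$ is orthogonal to $\Pi_{m-1}$ for $m>n$. Let $D:=(y-x)\cdot\nabla_y$. The proof has four steps.

\smallskip
\emph{Step 1. For $P\in\Pi_{3n}$,}
\begin{equation}\label{eq:NP}
\mathcal N(P):=\int_0^\infty|P(e^{-s/n}x)|\,s^{-1/3}e^{-s/2}\,ds\le Cn^{d/2}\|P\|_2,
\end{equation}
\emph{and}
\begin{equation}\label{eq:LD}
|\Lambda(P)|+|\Lambda(DP)|\le Cn^{d/2}\|P\|_2 .
\end{equation}

If $x\in\frac12\Og$, \eqref{eq:NP} follows from the second inequality of Lemma~\ref{lem:nik}. Otherwise $x=r_0\xi$ with $\xi\in\p\Og$ and $r_0>1/2$. We apply the Cauchy--Schwarz inequality and substitute $r=r_0e^{-s/n}$. Since $e^{-s/2}\le r/r_0$, this gives
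\[
\mathcal N(P)^2\le C\int_0^\infty|P(e^{-s/n}x)|^2e^{-s/2}\,ds\le Cn\int_0^1|P(r\xi)|^2\,dr .
\]
The first inequality of Lemma~\ref{lem:nik} now yields \eqref{eq:NP}.

Clearly $|\Lambda(P)|\le C\mathcal N(P)$. With $q(s):=P(e^{-s/n}x)$, we have $(DP)(e^{-s/n}x)=n(e^{s/n}-1)q'(s)$. The function $v(s):=n(e^{s/n}-1)s^{-1/3}e^{-s}$ vanishes at $0$ and at $\infty$, and
\[
|v'(s)|\le(2+s)s^{-1/3}e^{-3s/4}\le Cs^{-1/3}e^{-s/2}.
\]
Integration by parts gives $|\Lambda(DP)|\le C\mathcal N(P)$, and \eqref{eq:LD} follows. In particular,
\begin{equation}\label{eq:Gnorm}
\|G_m\|_2^2\le Cn^d,\qquad n\le m\le3n .
\end{equation}

\smallskip
\emph{Step 2. For $n<m\le3n$,}
\begin{equation}\label{eq:shell}
\|G_m-G_{m-1}\|_2^2\le Cn^{d-1}.
\end{equation}

By the divergence theorem,
\[
B(P,Q):=\int_{\p\Og}PQ\,(y-x)\cdot\nb\,dS=\la DP,Q\ra+\la P,DQ\ra+d\la P,Q\ra .
\]
Since $\Og$ is convex, $(y-x)\cdot\nb\ge0$ on $\p\Og$, so the form $B$ is positive semidefinite. The operator $D$ maps $\Pi_m$ into itself, and $DP-mP\in\Pi_{m-1}$ for $P\in\Pi_m$. Put $H:=G_m-G_{m-1}$ and $h:=\|H\|_2^2$. Using $H\perp\Pi_{m-1}$ and the definition of $G_m$, we find
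\begin{align*}
B(G_m,G_m)&=2\Lambda(DG_m)+d\|G_m\|_2^2\le Cn^d,\\
B(H,H)&=(2m+d)h,\\
B(G_m,H)&=(m+d)h+\Lambda(DH).
\end{align*}
The Cauchy--Schwarz inequality for $B$, together with \eqref{eq:LD}, gives
\[
(m+d)h\le Cn^{d/2}h^{1/2}\bigl(1+\sqrt{2m+d}\bigr).
\]
This is \eqref{eq:shell}.

\smallskip
\emph{Step 3. If $\Delta$ is the diameter of $\Og$ and $k\in\N$, $k\le n$, then}
\begin{equation}\label{eq:tail}
\int_{\{y\in\Og:\,|y-x|\ge4\Delta/k\}}G_n^2\,dy\le Ckn^{d-1}.
\end{equation}

Define $\alpha\in[0,\pi/6]$ by $\sin\alpha=|y-x|/(2\Delta)$, and let
\[
\psi(y):=1-\Bigl(\frac{\sin k\alpha}{k\sin\alpha}\Bigr)^2 .
\]
This is a polynomial in $y$ of degree at most $2k$. On $\Og$ it satisfies $0\le\psi\le\min\{1,Ck^2|y-x|^2\}$, and $\psi\ge3/4$ when $|y-x|\ge4\Delta/k$. Put $I:=\int_\Og\psi G_n^2\,dy$. Since $\psi G_n\in\Pi_{n+2k}$,
\[
I=\Lambda(\psi G_n)-\la G_{n+2k}-G_n,\psi G_n\ra\le|\Lambda(\psi G_n)|+\|G_{n+2k}-G_n\|_2\,I^{1/2}.
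\]
Hence $I\le2|\Lambda(\psi G_n)|+\|G_{n+2k}-G_n\|_2^2$. The last term is at most $Ckn^{d-1}$, by \eqref{eq:shell} and orthogonality. As $\psi(e^{-s/n}x)\le C(ks/n)^2$, \eqref{eq:NP} and \eqref{eq:Gnorm} give
\[
|\Lambda(\psi G_n)|\le C(k/n)^2\mathcal N(G_n)\le Ck^2n^{d-2}\le Ckn^{d-1}.
\]
This proves \eqref{eq:tail}.

\smallskip
\emph{Step 4. Conclusion.} The points of $\Og$ that lie within distance $\varrho$ of $x$ and within distance $s$ of $\p\Og$ form a set of measure at most $C\varrho^{d-1}\min\{s,\varrho\}$. Therefore
\[
\int_{\{y\in\Og:\,|y-x|\le\varrho\}}\delta^{-3/4}\,dy\le C\varrho^{d-3/4}.
\]
Cover $\Og$ by the annuli $4\Delta/k\le|y-x|\le8\Delta/k$, where $k=8,16,\dots$ and $k\le n$, and by the ball $|y-x|\le8\Delta/n$. We apply the Cauchy--Schwarz inequality on each of these sets, using \eqref{eq:tail} on the annuli and \eqref{eq:Gnorm} on the ball. The result is
\[
\int_\Og|G_n|\,\delta^{-3/8}\,dy\le Cn^{(d-1)/2}\sum_{k=8,16,\dots}k^{(7/4-d)/2}+Cn^{3/8}\le Cn^{(d-1)/2},
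\]
since $d\ge2$. \qed

\section{The lower estimate}\label{sec:lower}

This section contains the proof of Theorem~\ref{thm:lower}. We use the coordinates of Definition~\ref{def:diam}.

\subsection{Inscribed and circumscribed ellipsoids}

For $u\in\R^{d-1}$ and $z\in\R^d$, put
\begin{gather*}
h_\pm(u):=\max_{z\in K}\,\pm(u\cdot z'+z_d),\qquad w:=h_++h_-,\\
t(z,u):=\frac{2(u\cdot z'+z_d)-h_+(u)+h_-(u)}{w(u)} .
\end{gather*}
Thus $t(\cdot,u)$ is an affine function whose minimum and maximum on $K$ are $-1$ and $1$. Below, $\nabla$ and $\nabla^2$ denote the gradient and the Hessian with respect to $u$, and $I_0$ is the identity matrix.

By Definition~\ref{def:diam} (i), (ii) and compactness, for small $u$ the maximum defining $h_\pm(u)$ is attained at a unique point $a^\pm(u)$, which is close to $a^\pm$ and depends continuously on $u$. Moreover, $h_\pm(u)=\max_{z'}(\pm u\cdot z'+g_\pm(z'))$ is locally a Legendre transform. So $h_\pm$ is $C^2$ near $u=0$, and
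\begin{equation}\label{eq:kappa}
\kappa_0I_0\le H_\pm:=\nabla^2h_\pm\le\kappa_1I_0
\end{equation}
there, for some $0<\kappa_0\le\kappa_1$. Define
\[
\zeta(z,u):=\nabla t(z,u)=\frac{2z'-\nabla h_++\nabla h_--t\nabla w}{w}\in\R^{d-1}.
\]
For each small $u$, the map $z\mapsto(t,\zeta)$ is an affine bijection of $\R^d$ with Jacobian $(2/w)^d$. It depends continuously on $u$. It sends $a^\pm(u)$ to $(\pm1,0)$, because $t(a^\pm(u),\cdot)$ has an extremum at $u$.

\begin{lem}\label{lem:ell}
There are positive constants $a$, $R$ and $b_0\le R/2$ such that, for $|u|\le2a$, \eqref{eq:kappa} holds, $8b_0^2w(u)\le\kappa_0$, and
\begin{equation}\label{eq:sandwich}
E_u:=\Bigl\{z:\ t^2+\frac{|\zeta|^2}{b_0^2}\le1\Bigr\}\subset K\subset\Bigl\{z:\ t^2+\frac{|\zeta|^2}{R^2}\le1\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
For small $u$, $K$ contains balls of a fixed radius that are tangent at $a^\pm(u)$ to the hyperplanes $t=\pm1$. Hence there is $c_0\in(0,1)$, independent of $u$, such that $K$ contains all points with $1-c_0\le|t|\le1$ and $|\zeta|^2\le c_0(1-t^2)$. For $u=0$, the set $\{|t|\le1-c_0,\ \zeta=0\}$ is a compact subset of the interior of $K$, by Definition~\ref{def:diam} (iii). The first inclusion follows once $a$ and $b_0$ are small enough.

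We may also assume that $h_\pm$ is $C^2$ on a neighborhood of $\{|u|\le3a\}$. For $z\in K$, the functions $\varphi:=1\pm t(z,\cdot)$ are nonnegative on this ball, and their first and second derivatives are bounded in norm by a constant $C_1$ independent of $z$. Let $C_2:=\max\{C_1,C_1/a\}$ and $|u|\le2a$. Taylor's formula gives
\[
0\le\varphi\Bigl(u-\frac{\nabla\varphi(u)}{C_2}\Bigr)\le\varphi(u)-\frac{|\nabla\varphi(u)|^2}{2C_2}.
\]
So $|\zeta|^2\le2C_2(1-|t|)\le2C_2(1-t^2)$, which is the second inclusion with $R^2=2C_2$. The remaining conditions are met by decreasing $b_0$.
\end{proof}

For the rest of the section we fix
\[
U:=\{u:\ |u|\le a\},\qquad r:=\frac{\kappa_0}{8\kappa_1},\qquad N:=4d .
\]
For $u\in U$ and $b\in\R^{d-1}$ with $|b|\le b_0$, let $\gamma_{u,b}$ be the ellipse (a segment if $b=0$) given in the coordinates $(t,\zeta)$ by
\[
\gamma_{u,b}(\theta)=(\cos\theta,\ b\sin\theta),\qquad\theta\in[-\pi,\pi].
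\]
By \eqref{eq:sandwich} it lies in $K$. For a continuous function $f$ on $K$ and $m\in\N$, put
\[
\ell_m(f):=\frac1{2\pi}\int_{-\pi}^{\pi}f(\gamma_{u,b}(\theta))\,e^{-im\theta}(1-e^{-2i\theta})^N\,d\theta .
\]
We now allow polynomials to have complex coefficients. If $P\in\Pi_k$, then $P\circ\gamma_{u,b}$ is a trigonometric polynomial of degree at most $k$. So $\ell_m(P)=0$ for $k<m$, while for $k=m$, $\ell_m(P)$ is the coefficient of $e^{im\theta}$ in $P\circ\gamma_{u,b}$.

The circumscribed ellipsoid in \eqref{eq:sandwich} gives polynomials adapted to $\gamma_{u,b}$. For $z\in K$, set
\[
\beta:=\sqrt{1-\frac{|b|^2}{R^2}},\qquad\sigma:=\sqrt{1-t^2-\frac{|\zeta|^2}{R^2}},\qquad Z_\pm:=t+i\Bigl(\frac{b\cdot\zeta}{R^2}\pm\beta\sigma\Bigr),
\]
and, for $m\ge2N$,
\[
p_m(z):=\sum_\pm Z_\pm^{m-2N}(Z_\pm^2-1)^N .
\]
Since $Z_++Z_-\in\Pi_1$ and $Z_+Z_-\in\Pi_2$, Newton's identities show that $p_m\in\Pi_m$. On $\gamma_{u,b}$ we have $\sigma=\beta|\sin\theta|$, and the two numbers $Z_\pm$ are
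\[
e^{i\theta}\qquad\text{and}\qquad\cos\theta-i\Bigl(1-\frac{2|b|^2}{R^2}\Bigr)\sin\theta=\frac{|b|^2}{R^2}e^{i\theta}+\beta^2e^{-i\theta}.
\]
It follows that
\begin{equation}\label{eq:pairing}
\ell_m(p_m)=1+(|b|/R)^{2m}.
\end{equation}
Both $\ell_m$ and $p_m$ depend on $u$ and $b$, although the notation does not show it.

\subsection{Lemmas and proof of Theorem~\ref{thm:lower}}

Fix a nonzero, nonnegative, $2\pi$-periodic $C^\infty$ function $\omega(s)=\sum_j\omega_je^{ijs}$ supported in $[r,2r]+2\pi\Z$. Since $\omega$ is real and $\omega(0)=0$,
\begin{equation}\label{eq:half}
2\operatorname{Re}\sum_{j\le0}\omega_j=\omega(0)+\omega_0=\omega_0>0 .
\end{equation}
For $n\ge8N$, define
\[
f_{u,b,\theta}:=(1-e^{-2i\theta})^N\sum_{|j|\le n/2}\omega_j\,e^{-i(n+j)\theta}p_{n+j}\ \in\ \Pi_{2n}.
\]
Let $\mathcal I:=[r/2,3r]+2\pi\Z$. The first lemma says that $f_{u,b,\theta}$ is concentrated within distance $n^{-1/2}$ of a short arc of $\gamma_{u,b}$ that does not contain $\gamma_{u,b}(\theta)$.

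\begin{lem}\label{lem:beam}
For $u\in U$, $|b|\le b_0$, $\theta\in[-\pi,\pi]$ and $z\in K$,
\[
|f_{u,b,\theta}(z)|\le C|\sin\theta|^N\Bigl(n^{-d}+\sum_{\theta'}\mathbf 1_{\mathcal I}(\theta'-\theta)\,|\sin\theta'|^Ne^{-cn|\zeta(z,u)-b\sin\theta'|^2}\Bigr),
\]
where the sum is over the two values $\theta'=\pm\arccos t(z,u)$.
\end{lem}

The second lemma counts the ellipses that pass through one point and close to another.

\begin{lem}\label{lem:count}
Let $x,z\in K$ and $\varsigma,\varsigma'\in\{-1,1\}$, and put
\[
\theta(u):=\varsigma\arccos t(x,u),\qquad\theta'(u):=\varsigma'\arccos t(z,u).
\]
For $0<\eps\le1$, let $V_\eps$ be the set of all $u\in U$ at which
\[
|\sin\theta|\ge\eps,\qquad|\sin\theta'|\ge\eps,\qquad|\nabla\theta|\le b_0,\qquad\theta'-\theta\in\mathcal I .
\]
Then, for every $\eta>0$,
\[
\bigl|\{u\in V_\eps:\ |\nabla\theta-\nabla\theta'|\le\eta\}\bigr|\le C\eps^{-2(d-1)}\eta^{d-1}.
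\]
\end{lem}

These lemmas are proved in the next two subsections. Assuming them, we complete the argument.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\|L\|\ge1$, we may assume that $n$ is large. Extend $L$ to complex polynomials, which at most doubles its norm. We estimate in two ways the quantity
\begin{align*}
\mathcal T&:=\int_U\int_{|b|\le b_0}\sum_{|j|\le n/2}\omega_j\,\ell_{n+j}(Lp_{n+j})\,db\,du\\
&\phantom{:}=\frac1{2\pi}\int_U\int_{|b|\le b_0}\int_{-\pi}^\pi(Lf_{u,b,\theta})(\gamma_{u,b}(\theta))\,d\theta\,db\,du .
\end{align*}

If $j>0$, then $\ell_{n+j}(Lp_{n+j})=0$, because $Lp_{n+j}\in\Pi_n$. If $j\le0$, then $Lp_{n+j}=p_{n+j}$ and \eqref{eq:pairing} applies, with $(|b|/R)^{2(n+j)}\le2^{-n}$. So $\mathcal T$ does not depend on $L$, and it tends to $|U|\,|\{|b|\le b_0\}|\sum_{j\le0}\omega_j$ as $n\to\infty$. By \eqref{eq:half},
\begin{equation}\label{eq:Tlow}
|\mathcal T|\ge c\qquad\text{for large }n .
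\end{equation}

Next, fix $u$ and a sign $\varsigma$. The map $(\theta,b)\mapsto x=\gamma_{u,b}(\theta)$ is a bijection of $\{0<\varsigma\theta<\pi,\ |b|<b_0\}$ onto the interior of $E_u$, and
\[
d\theta\,db=|\sin\theta|^{-d}\,dt\,d\zeta=(2/w)^d|\sin\theta|^{-d}\,dx .
\]
Its inverse is given by $\theta=\theta(u):=\varsigma\arccos t(x,u)$ and
\[
b=b(u):=\frac{\zeta(x,u)}{\sin\theta(u)}=-\nabla\theta(u).
\]
For $x\in K$, let $U_x$ be the set of $u\in U$ such that $x$ is interior to $E_u$, and define
\[
F_{x,\varsigma}:=\int_{U_x}\Bigl(\frac2{w(u)}\Bigr)^d|\sin\theta(u)|^{-d}f_{u,b(u),\theta(u)}\,du\ \in\ \Pi_{2n}.
\]
The integrand is bounded, since $N\ge d$. By Fubini's theorem and the linearity of $L$,
\begin{equation}\label{eq:Tup}
|\mathcal T|=\frac1{2\pi}\Bigl|\sum_{\varsigma}\int_K(LF_{x,\varsigma})(x)\,dx\Bigr|\le C\|L\|\sup_{x,\varsigma}\|F_{x,\varsigma}\|_\infty .
\end{equation}

It remains to estimate $F_{x,\varsigma}(z)$ for $z\in K$. We apply Lemma~\ref{lem:beam} with $\theta'=\theta'(u)=\varsigma'\arccos t(z,u)$. Terms with $\sin\theta'=0$ vanish. For the other terms $\zeta(z,u)=-\sin\theta'\,\nabla\theta'$, so
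\[
\zeta(z,u)-b(u)\sin\theta'=\sin\theta'\,(\nabla\theta-\nabla\theta').
\]
We split $U_x$ according to the number $\eps\in\{\frac12,\frac14,\dots\}$ for which $\eps<\min\{|\sin\theta|,|\sin\theta'|\}\le2\eps$. On such a piece, $|\sin\theta|^{N-d}|\sin\theta'|^N\le(2\eps)^{N-d}$. Therefore
\[
|F_{x,\varsigma}(z)|\le Cn^{-d}+C\sum_{\varsigma'}\sum_\eps\eps^{N-d}\int_{V_\eps}e^{-cn\eps^2|\nabla\theta-\nabla\theta'|^2}\,du .
\]
By Lemma~\ref{lem:count}, the last integral is at most $C\eps^{-2(d-1)}(\eps\sqrt n)^{-(d-1)}$. Since $N-d-3(d-1)=3$, the sum over $\eps$ converges, and
\[
\|F_{x,\varsigma}\|_\infty\le Cn^{-(d-1)/2}.
\]
Together with \eqref{eq:Tlow} and \eqref{eq:Tup}, this gives $\|L\|\ge cn^{(d-1)/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:beam}}

Let $Z$ be one of the numbers $Z_\pm$. Consider the vectors $X:=(\zeta/R,\pm\sigma)$ and $e:=(b/R,\beta)$ in $\R^d$. We have $|X|^2=1-t^2$, $|e|=1$ and $Z=t+i\,X\cdot e$. Hence $|Z|\le1$, and
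\[
\varrho:=\sqrt{1-|Z|^2}=|X-(\operatorname{Im}Z)e| .
\]
Choose $\theta'=\pm\arccos t$ so that $\sin\theta'\cdot\operatorname{Im}Z\ge0$. Then $\sin^2\theta'=(\operatorname{Im}Z)^2+\varrho^2$. It follows that $\varrho\le|\sin\theta'|$ and $|\sin\theta'-\operatorname{Im}Z|\le\varrho$. Consequently,
\begin{equation}\label{eq:near}
|Z-e^{i\theta'}|\le\varrho,\qquad|\zeta-b\sin\theta'|\le2R\varrho,\qquad|Z^2-1|\le4|\sin\theta'| .
\end{equation}
The contribution of $Z$ to $f_{u,b,\theta}(z)$ has modulus $|2\sin\theta|^N|Z^2-1|^N|S|$, where
\[
S:=\sum_{|j|\le n/2}\omega_j\,e^{-ij\theta}Z^{n+j-2N}.
\]
Since $n+j-2N\ge n/4$, we always have
\begin{equation}\label{eq:gauss}
|S|\le C|Z|^{n/4}\le Ce^{-n\varrho^2/8}.
\end{equation}
If $\theta'-\theta\in\mathcal I$, the required bound follows from \eqref{eq:near} and \eqref{eq:gauss}. If $\varrho\ge r/4$, then \eqref{eq:gauss} gives $|S|\le Cn^{-d}$.

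It remains to consider the case $\theta'-\theta\notin\mathcal I$ and $\varrho<r/4$. Write $Z=e^{-\tau+i\phi}$ with $\tau\ge0$. By \eqref{eq:near} we may take $|\phi-\theta'|\le\pi\varrho/2<r/2$. Thus $\omega$ vanishes in a neighborhood of $\phi-\theta$, and $\sum_{j\in\Z}j^k\omega_je^{ij(\phi-\theta)}=0$ for every $k\ge0$. As the coefficients $\omega_j$ decay rapidly,
\[
\Bigl|\sum_{|j|\le n/2}j^k\omega_je^{ij(\phi-\theta)}\Bigr|\le Cn^{-d},\qquad0\le k<d .
\]
In the identity
\[
|S|=e^{-\tau(n-2N)}\Bigl|\sum_{|j|\le n/2}\omega_je^{ij(\phi-\theta)}e^{-\tau j}\Bigr|
\]
we replace $e^{-\tau j}$ by its Taylor polynomial of degree $d-1$. The error is at most $|\tau j|^de^{\tau n/2}$. We obtain
\[
|S|\le Ce^{-\tau n/4}\bigl((1+\tau)^dn^{-d}+\tau^d\bigr)\le Cn^{-d}.
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

By the second inclusion in \eqref{eq:sandwich}, $|\nabla\theta|\le R$ at all points $|u|\le2a$ where $\sin\theta\ne0$. At such points we differentiate twice the identity
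\[
w\cos\theta=2(u\cdot x'+x_d)-h_++h_- .
\]
Writing $v:=\nabla\theta$, we get
\begin{equation}\label{eq:hess}
\nabla^2\theta=\frac1w\Bigl(H_+\cot\frac\theta2-H_-\tan\frac\theta2\Bigr)-\cot\theta\;v\otimes v-\frac{\nabla w\otimes v+v\otimes\nabla w}{w}.
\end{equation}
In particular, $\|\nabla^2\theta\|\le C/|\sin\theta|$. The same statements hold for $\theta'$.

Let $c_1>0$ be a small constant, to be fixed below. The other constants in the next two paragraphs do not depend on it. If $\eta>c_1\eps$, the lemma is trivial, so assume that $\eta\le c_1\eps$. Let $Y$ be the set whose measure is to be estimated. Take $u_0\in Y$, and let $B$ be the ball of radius $c_1\eps^2$ about $u_0$. If $c_1$ is small, then $B\subset\{|u|\le2a\}$. By the bounds just obtained for the first and second derivatives, we have throughout $B$
\[
|\sin\theta|,\ |\sin\theta'|\ge\frac\eps2,\qquad|v|\le2b_0,\qquad|\nabla\theta-\nabla\theta'|\le Cc_1\eps .
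\]
After adding a multiple of $2\pi$ to $\theta'$, we also have $s:=\theta'-\theta\in[r/4,4r]$ on $B$.

Subtract \eqref{eq:hess} for $\theta'$ from \eqref{eq:hess} for $\theta$. Replacing $\nabla\theta'$ by $v$ causes an error of norm at most $Cc_1$. Using the formulas for the difference of two cotangents and of two tangents, we obtain on $B$
\[
\Bigl\|\nabla^2(\theta-\theta')-\frac{\sin(s/2)}{\sin\theta\sin\theta'}\,Q\Bigr\|\le Cc_1,
\]
where
\[
Q:=\frac4w\Bigl(H_+\cos\frac\theta2\cos\frac{\theta'}2+H_-\sin\frac\theta2\sin\frac{\theta'}2\Bigr)-2\cos\frac s2\;v\otimes v .
\]
The matrix in parentheses differs from $H_+\cos^2\frac\theta2+H_-\sin^2\frac\theta2$ by at most $s\kappa_1\le\kappa_0/2$ in norm. By \eqref{eq:kappa} and Lemma~\ref{lem:ell},
\[
Q\ge\frac{2\kappa_0-8b_0^2w}{w}\,I_0\ge\frac{\kappa_0}{w}\,I_0 .
\]
The factor in front of $Q$ has constant sign on $B$, and its modulus is at least $\sin(r/8)$.

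Now fix $c_1$ small enough. Then one of the two matrices $\pm\nabla^2(\theta-\theta')$ is bounded below by $cI_0$ throughout $B$. Hence
\[
|\nabla(\theta-\theta')(u_1)-\nabla(\theta-\theta')(u_2)|\ge c|u_1-u_2|,\qquad u_1,u_2\in B,
\]
and so $Y\cap B$ has diameter at most $C\eta$. A maximal $c_1\eps^2$-separated subset of $Y$ has at most $C\eps^{-2(d-1)}$ points, and the corresponding balls $B$ cover $Y$. The lemma follows. \qed

\section{Interpolation and sampling}\label{sec:sampling}

In this last section we derive Corollary~\ref{cor:sampling}. We use two known facts. The first is the existence of optimal polynomial meshes \cite[Theorem 1.1]{DP3}: for every convex body $\Og\subset\R^d$ and every $n\in\N$ there is a set $X\subset\Og$ of at most $Cn^d$ points such that
\begin{equation}\label{eq:mesh}
\|P\|_\infty\le2\max_X|P|,\qquad P\in\Pi_n .
\end{equation}
The second is the Goodner--Nachbin theorem (see \cite[Section 4.3]{AK}): a bounded linear operator from a subspace of a real Banach space into $L^\infty(\Og)$ extends to the whole space with the same norm.

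\begin{proof}[Proof of Corollary~\ref{cor:sampling}]
The operators in (i) are projections onto $\Pi_n$, and the Lebesgue constant is the operator norm. So (i) follows from Theorem~\ref{thm:main}.

For (ii), note that by \eqref{eq:mesh} the map $P|_X\mapsto P$ is well defined on a subspace of $\ell^\infty(X)$ and has norm at most $2$. Extend it to an operator $J:\ell^\infty(X)\to L^\infty(\Og)$ with $\|J\|\le2$. If $L$ is the operator of Theorem~\ref{thm:upper}, then $f\mapsto LJ(f|_X)$ is a projection of $C(\Og)$ onto $\Pi_n$. It uses only the values of $f$ on $X$, and its norm is at most $Cn^{(d-1)/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, Springer, 2006.

\bibitem{AF} R. Askey and J. Fitch, \emph{Integral representations for Jacobi polynomials and some applications}, J. Math. Anal. Appl. \textbf{26} (1969), 411--437.

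\bibitem{BBCL} T. Bloom, L. Bos, J.-P. Calvi and N. Levenberg, \emph{Polynomial interpolation and approximation in $\mathbb C^d$}, Ann. Polon. Math. \textbf{106} (2012), 53--81.

\bibitem{BLM} D. Burns, N. Levenberg and S. Ma'u, \emph{Pluripotential theory for convex bodies in $\R^N$}, Math. Z. \textbf{250} (2005), 91--111.

\bibitem{Ch} E. W. Cheney, \emph{Introduction to Approximation Theory}, McGraw-Hill, 1966.

\bibitem{DP1} F. Dai and A. Prymak, \emph{Polynomial approximation on $C^2$-domains}, arXiv:1910.11719.

\bibitem{DP2} F. Dai and A. Prymak, \emph{$L^p$-Bernstein inequalities on $C^2$-domains and applications to discretization}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2010.06728.

\bibitem{DP3} F. Dai and A. Prymak, \emph{Optimal polynomial meshes exist on any multivariate convex domain}, Found. Comput. Math. \textbf{24} (2024); arXiv:2205.14111.

\bibitem{Da} I. K. Daugavet, \emph{Some applications of the Marcinkiewicz--Berman identity}, Vestnik Leningrad Univ. Math. \textbf{1} (1974), 321--327.

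\bibitem{DSV} S. De Marchi, A. Sommariva and M. Vianello, \emph{Multivariate Christoffel functions and hyperinterpolation}, Dolomites Res. Notes Approx. \textbf{7} (2014), 26--33.

\bibitem{Hu} X. Huang, \emph{Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem{KS} M. I. Kadec and M. G. Snobar, \emph{Some functionals over a compact Minkowski space}, Math. Notes \textbf{10} (1971), 694--696.

\bibitem{KPUU} D. Krieg, K. Pozharska, M. Ullrich and T. Ullrich, \emph{Sampling projections in the uniform norm}, arXiv:2401.02220.

\bibitem{MT} G. Mastroianni and V. Totik, \emph{Weighted polynomial inequalities with doubling and $A_\infty$ weights}, Constr. Approx. \textbf{16} (2000), 37--71.

\bibitem{Sa} Y. Sarantopoulos, \emph{Bounds on the derivatives of polynomials on Banach spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 307--312.

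\bibitem{So} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge University Press, 1993.

\bibitem{Su} B. S\"undermann, \emph{On projection constants of polynomial spaces on the unit ball in several variables}, Math. Z. \textbf{188} (1984), 111--117.

\bibitem{SV} J. Szabados and P. V\'ertesi, \emph{On multivariate projection operators}, J. Approx. Theory \textbf{159} (2009), 154--164.

\bibitem{Wo} P. Wojtaszczyk, \emph{Banach Spaces for Analysts}, Cambridge University Press, 1991.

\bibitem{Xu} Y. Xu, \emph{Representation of reproducing kernels and the Lebesgue constants on the ball}, J. Approx. Theory \textbf{112} (2001), 295--310.

\end{thebibliography}

\end{document}
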